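# A Khovanov homology for links in lens spaces of prime order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a homology theory for links in a lens space of odd prime order that has a skein exact triangle, extends Khovanov homology, and categorifies the Kauffman bracket skein module. Along the way we obtain an equivariant Khovanov complex for freely periodic links, and a Smith inequality.

## 1. Introduction

Khovanov homology [K1] assigns to a link in $S^3$ a bigraded group whose Euler characteristic is the Jones polynomial, and it turns the Kauffman bracket relation into an exact triangle. In another oriented 3-manifold $M$, the part of the Jones polynomial is played by the class of the link in the Kauffman bracket skein module $\mathcal S(M)$. It is a long-standing problem, taken up by Asaeda, Przytycki and Sikora [APS], to categorify this class.

Khovanov's complex is built from a diagram on a surface, and this has confined the known solutions to special manifolds. Interval bundles over surfaces are treated in [APS], $\mathbb{RP}^3$ in [APS, Ga], and connected sums of copies of $S^1\times S^2$ in [R, W]. The skein lasagna modules of [MWW] depend on a 4-manifold bounded by $M$, and the homology of [TW] concerns the skein module as a whole and not individual links. The skein module of a lens space has been known since the work of Hoste and Przytycki [HP]. Yet, to our knowledge, the following question has been open for every $p>2$.

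**Question 1.** Is there a finite-dimensional homology theory for links in $L(p,q)$ which extends Khovanov homology, has a skein exact triangle, and whose Euler characteristic determines the class of a link in $\mathcal S(L(p,q))$?

In this article we give a positive answer for all odd primes $p$ and all $q$, with a homological grading taken mod 2.

Our approach resembles a device with which Cornwell [C] obtained a HOMFLY polynomial in lens spaces. He performs skein moves in $L(p,q)$ but measures their effect on the lift to $S^3$, where one resolution becomes $p$ simultaneous resolutions. His measurement is the number of interleaving pairs of columns in a lifted grid diagram. Ours is the Khovanov complex of the lift. The $p$ lifts of a crossing have $2^p$ resolutions, of which two come from $L(p,q)$. The deck group permutes the others freely, so Tate cohomology does not see them.

The main difficulty is to make the deck group act on the Khovanov complex, since a free period of odd order is not visible in a planar diagram. We enclose the crossings in $p$ balls permuted by the deck group. The tangle outside these balls gives a complex of modules whose only automorphisms are $\pm1$. This forces the action to exist and to be unique, and uniqueness gives isotopy invariance.

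From now on $p>1$ is odd and coprime to $q$. We write $M=L(p,q)=S^3/\Gamma$, where $\Gamma\cong\mathbb Z/p$ is generated by $g(z_1,z_2)=(\omega z_1,\omega^qz_2)$ and $\omega=e^{2\pi i/p}$. The preimage of a link $L$ is denoted by $\widetilde L$. If $L$ is framed and oriented, then $w(\widetilde L)$ is the linking number of $\widetilde L$ with its push-off. Our main result is the following.

**Theorem 1.1.** *Let $p$ be an odd prime. To each oriented link $L\subset L(p,q)$ one can assign a finite-dimensional $\mathbb F_p$-vector space*
$$Kh_{p,q}(L)=\bigoplus_{i\in\mathbb Z/2,\ j\in\mathbb Z}Kh^{i,j}_{p,q}(L),$$
*whose isomorphism type is an isotopy invariant, with the following properties.*

(i) *If $L_0,L_1$ are the two smoothings of a crossing of $L$, with any orientations, then there is an exact triangle of homogeneous maps*
$$Kh_{p,q}(L_1)\to Kh_{p,q}(L)\to Kh_{p,q}(L_0)\to Kh_{p,q}(L_1).$$

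(ii) *$Kh_{p,q}(\emptyset)=\mathbb F_p$. If $K$ lies in a ball disjoint from $L$, then $Kh_{p,q}(L\sqcup K)\cong Kh_{p,q}(L)\otimes Kh(K;\mathbb F_p)$, where $Kh^{i,j}(K;\mathbb F_p)$ is placed in bidegree $(i\bmod 2,\ pj)$.*

(iii) *For framed $L$, the polynomial*
$$\chi(L)=(-u^3)^{w(\widetilde L)}\sum_{i,j}(-1)^i(-u^{-2})^j\dim Kh^{i,j}_{p,q}(L)$$
*is independent of the orientation. It defines an injective $\mathbb Z[A^{\pm1}]$-linear map $\mathcal S(L(p,q))\to\mathbb Z[u^{\pm1}]$, where $A$ acts as $u^p$.*

(iv) *For every $j$, we have $\sum_i\dim Kh^{i,j}_{p,q}(L)\le\sum_i\dim Kh^{i,j}(\widetilde L;\mathbb F_p)$.*

**Remark 1.2.** The equivariant complex of Section 4 exists for all odd $p$, but the exact triangle needs $p$ to be prime. We do not answer Question 1 for composite $p$. We also do not lift the grading $i$ to $\mathbb Z$, or prove functoriality for cobordisms.

**Remark 1.3.** For periodic links, where the symmetry has an axis and is visible in a diagram, equivariant Khovanov homology is due to Politarczyk [P], and Smith inequalities are proved in [SZ, BPS]. For knot Floer homology of freely 2-periodic knots see [BP], and for congruences satisfied by Jones polynomials of freely periodic knots see [Ch]. The exactness of Tate cohomology on $p$-th tensor powers (Lemma 4.5) is well known [LT, NS].

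The paper is arranged as follows. Section 2 reviews tangle complexes and Tate cohomology. Section 3 studies tangles in the complement of $p$ balls and constructs the action. In Section 4 we define the invariant and prove Theorem 1.1. Section 5 contains examples.

## 2. Preliminaries

We collect what is needed from [K2, BN2], and then from homological algebra. Modules are graded by the quantum degree, and module maps preserve it. A *shift* may change both the homological and the quantum degree.

### 2.1. Khovanov complexes of tangles

Let $V=\mathbb Z[x]/(x^2)$, with $\deg1=1$ and $\deg x=-1$. For a link diagram $D$, let $[D]$ be the cube complex, in which a state with $r$ one-smoothings is shifted by $(r,r)$. If $D$ is oriented and has $n_\pm$ crossings of each sign, its Khovanov complex is $[D]$ shifted by $(-n_-,\,n_+-2n_-)$. Reidemeister and Morse moves induce maps of the complexes $[D]$ that do not involve orientations.

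**Theorem 2.1** ([J, BN2]). *Up to sign, the map on Khovanov homology induced by an oriented link cobordism in $\mathbb R^3\times[0,1]$ depends only on the isotopy class of the cobordism rel boundary.*

Fix $2n$ marked points on the equator of the unit ball. A diagram without crossings is *flat*. A flat diagram in the unit disk with these endpoints and no closed components is a *matching*. In Bar-Natan's category of dotted cobordisms, every flat tangle is isomorphic to a sum of shifted matchings.

The morphisms between matchings form Khovanov's ring $H=H^n$. The group $\operatorname{Hom}(a,b)$ is a shifted tensor product of copies of $V$, one for each circle of $\bar ab$, and we put $1_{ab}=1\otimes\dots\otimes1$. Two matchings related by a saddle move are joined by a *saddle*, of degree $-1$. Each marked point gives an endomorphism of each matching, called a *dot*, of degree $-2$. If $\bar ab$ has $n-d$ circles, then $a$ and $b$ are joined by $d$ saddle moves [K3], and $1_{ab}$ is the product of these saddles. Thus saddles, dots and identities generate $H$.

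A tangle diagram $T$ in the disk gives a bounded complex $[T]$ of flat tangles, which is an isotopy invariant up to homotopy equivalence and shift. A crossing gives a degreewise split exact sequence
$$0\to[T_1]\langle1,1\rangle\to[T]\to[T_0]\to0,\tag{2.1}$$
where $\langle1,1\rangle$ denotes a shift.

Fix $p$ disjoint translates of the unit ball, centered on the projection plane. Call them the *standard balls*, and put $R=H^{\otimes p}$. An $R$-module $X$ is a functor of $p$ matchings, and it extends to complexes of flat tangles by taking total complexes.

An *exterior tangle* is a tangle in the complement of the standard balls in $S^3$ that ends at the marked points. A diagram $\mathcal D$ of it gives a complex of $R$-modules $[\mathcal D]$, whose value on $\mathbf a=(a_1,\dots,a_p)$ is the complex of the link diagram $\mathcal D(\mathbf a)$ obtained by filling in the disks. Then
$$[\mathcal D]([T_1],\dots,[T_p])=[\mathcal D(T_1,\dots,T_p)].$$

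More generally, let $\mathbf E=(E_1,\dots,E_p)$ be diagrams in an annulus, each with $2n$ outer and $2n'$ inner endpoints. For a complex $X$ of $R$-modules, the formula
$$(X\circ\mathbf E)(\mathbf a)=X([E_1(a_1)],\dots,[E_p(a_p)])$$
defines a complex of $(H^{n'})^{\otimes p}$-modules. This operation preserves quasi-isomorphisms, and $[\mathcal D]\circ\mathbf E=[\mathcal D\circ\mathbf E]$. If the $E_k$ are braids, it is an equivalence of derived categories, with inverse given by the inverse braids [K2].

The signs in Theorem 2.1 will be accounted for by an involution of $H$. Fix a matching $o$, and let $\pi(a)\in\{0,1\}$ be the parity of the number of circles of $\bar oa$. A saddle changes $\pi$, so a nonzero morphism $h:a\to b$ of degree $d$ has $d\equiv\pi(a)-\pi(b)\pmod 2$. Put
$$\epsilon(h)=(-1)^{(d+\pi(a)-\pi(b))/2}\,h .$$
This ring involution negates each dot and multiplies each saddle by a sign. For $\phi\in\mathbb F_2^p$, let $X^\phi$ be the pullback of $X$ by $\epsilon^{\phi_1}\otimes\dots\otimes\epsilon^{\phi_p}$. We call it a *twist* of $X$.

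**Lemma 2.2.** *We have $X^{(1,\dots,1)}\cong X$ and $X^\phi\circ\mathbf E\cong(X\circ\mathbf E)^\phi$. In particular, $X^\phi([T_1],\dots,[T_p])\cong X([T_1],\dots,[T_p])$.*

*Proof.* For the first isomorphism, multiply the degree $d$ part of $X(\mathbf a)$ by $(-1)^{\lfloor(d-\sum\pi(a_k))/2\rfloor}$. Next, composition with $E_k$ is the tensor product with the complex of bimodules $\bigoplus_{a,b}\operatorname{Hom}(a,[E_k(b)])$. Multiplying its degree $d$ part by $(-1)^{\lfloor(d+\pi(a)-\pi(b))/2\rfloor}$ identifies this complex with its pullback by $\epsilon$ on both sides. This gives the second isomorphism. The last is the case $n'=0$. ∎

### 2.2. Equivariant complexes and Tate cohomology

The group $\Gamma$ acts on $R$ by permuting the factors cyclically. Write $g^*X$ for the pullback of $X$ by the generator. Call $X\in D^b(R)$ *rigid* if $\operatorname{Hom}(X,X)=\mathbb Z$ and $\operatorname{Hom}(X,X[k])=0$ for $k<0$. The following is a form of the gluing theorem [BBD, 3.2.4].

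**Lemma 2.3.** *If $X$ is rigid and $g^*X\cong X$, then $X$ is the restriction of an object of $D^b(R\rtimes\Gamma)$, and this object is unique up to isomorphism.*

*Proof.* The derived $\infty$-category of $R\rtimes\Gamma$ consists of the homotopy fixed points of $\Gamma$ in that of $R$. In the latter, the space of objects isomorphic to $X$ is preserved by $\Gamma$. Its fundamental group is $\operatorname{Aut}X=\{\pm1\}$, and its higher homotopy groups are the groups $\operatorname{Hom}(X,X[k])$ with $k<0$, which vanish. So the obstruction to a homotopy fixed point lies in $H^2(\Gamma;\mathbb Z/2)$, and the equivalence classes of such points form a torsor over $H^1(\Gamma;\mathbb Z/2)$. Both groups vanish because $p$ is odd. ∎

Now let $p$ be prime, and let $C$ be a bounded complex of finitely generated $\mathbb Z[\Gamma]$-modules. We use the following standard properties of Tate hypercohomology (see [Br]). The groups $\widehat H^i(\Gamma;C)$ are finite, are killed by $p$, and depend only on $i$ mod 2. They are invariant under quasi-isomorphism and have long exact sequences. They vanish on induced complexes $\mathbb Z[\Gamma]\otimes Y$. Finally,
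$$\dim\widehat H^0(\Gamma;C)-\dim\widehat H^1(\Gamma;C)\equiv\sum_i(-1)^i\operatorname{rank}C^i\pmod p.\tag{2.2}$$
Indeed, both sides are additive, and for a single module $N$ the formula for the Herbrand quotient evaluates the left side as $(p\operatorname{rank}N^\Gamma-\operatorname{rank}N)/(p-1)$.

## 3. Isotopy of tangles

**Definition 3.1.** Two exterior tangles are *equivalent* if they are related by a diffeomorphism of $S^3$ that is the identity on the standard balls. A tangle in the complement of disjoint balls in $S^3$ is *planar* if it has no closed components and lies on a 2-sphere that meets each ball transversely in one disk.

**Lemma 3.2.** *Let $\mathcal D$ be a flat exterior diagram without closed components. Then $[\mathcal D]$ is rigid. Moreover, a saddle followed by either a saddle or a dot acts on $[\mathcal D]$ by a nonzero map.*

*Proof.* Write elements of $[\mathcal D](\mathbf a)$ as polynomials, with one variable of square zero for each circle. A saddle sends $1$ to $1$ or to a sum $x+x'$ of two distinct variables, and no dot kills either of these. A saddle has nonnegative matrix entries and kills neither $1$ nor a single variable. This proves the second claim.

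Every circle passes through a marked point, so the dots generate $[\mathcal D](\mathbf a)$ from the element $1$, which spans the top degree. An endomorphism is therefore a scalar on each $[\mathcal D](\mathbf a)$. These scalars agree because the saddles are nonzero. Since $[\mathcal D]$ is a single module, it has no self-extensions of negative degree. ∎

**Proposition 3.3.** *Let $\mathcal D,\mathcal D'$ be diagrams of equivalent planar exterior tangles. Then $[\mathcal D]$ is rigid, and up to shift $[\mathcal D']$ is isomorphic in $D^b(R)$ to a twist of $[\mathcal D]$.*

*Proof.* Take an orientation-preserving diffeomorphism of $S^3$ that sends the sphere containing the first tangle to the projection sphere and preserves each standard ball as a set. Its restriction to the boundary of each ball is isotopic to the identity. So we can correct it by level-preserving diffeomorphisms of collars, and then replace it by the identity on the balls. In each collar the image of the tangle is a spherical braid, which can be drawn as an ordinary braid.

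Thus the tangle is equivalent to one with diagram $\mathcal D_0\circ\boldsymbol\beta$, where $\mathcal D_0$ is flat and $\boldsymbol\beta$ is a tuple of braids. Both $\mathcal D\circ\boldsymbol\beta^{-1}$ and $\mathcal D'\circ\boldsymbol\beta^{-1}$ then represent tangles equivalent to that of $\mathcal D_0$. We prove the following lemma below.

**Lemma 3.4.** *Let $\mathcal D_0$ be flat without closed components, and let $\mathcal D_1$ be a diagram of an equivalent tangle. Then up to shift $[\mathcal D_1]$ is isomorphic in $D^b(R)$ to a twist of $[\mathcal D_0]$.*

Granting this, compose with $\boldsymbol\beta$. By Lemma 2.2, both $[\mathcal D]$ and $[\mathcal D']$ are shifted twists of $[\mathcal D_0]\circ\boldsymbol\beta$. They are rigid by Lemma 3.2, since shifts, twists and braids act by equivalences. ∎

*Proof of Lemma 3.4.* We first compare the two modules up to a sign for each generator of $R$, and then remove the signs.

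Let $h$ be the equivalence. The complement of the balls and the tangle is connected, so we may assume that $h(\infty)=\infty$. Then $h$ is an orientation-preserving diffeomorphism of $\mathbb R^3$, and we fix an isotopy from the identity to $h$. For each $\mathbf a$, its trace induces a homogeneous isomorphism
$$\Phi_{\mathbf a}:[\mathcal D_0](\mathbf a)\to H^*([\mathcal D_1](\mathbf a)).$$

Performing a cobordism inside the balls before the trace, or after it, gives cobordisms that are isotopic rel boundary. A saddle on a flat link diagram is orientable, so by Theorem 2.1 the maps $\Phi_{\mathbf a}$ commute with saddles up to sign. The same is true of dots, because twice a dot is the map induced by a trivial handle and the groups are torsion-free.

Saddles are nonzero, so all the $\Phi_{\mathbf a}$ have the same bidegree. Hence $[\mathcal D_1]$ has homology in a single homological degree, and is isomorphic in $D^b(R)$ to that homology. Through $\Phi$ we regard it as a second $R$-module structure on the groups $[\mathcal D_0](\mathbf a)$. In this structure each saddle and each dot acts on each group by a sign times the original map.

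Consider the sign of the dot at a given marked point. This dot commutes with saddles in both structures, and the composites are nonzero by Lemma 3.2. So its sign is independent of $\mathbf a$. Adjacent marked points of a ball are joined by an arc of some matching, and on that matching their dots are equal. So the sign depends only on the ball. After a twist, we may assume that the dots act identically in the two structures.

Let $s(\mathbf a\to\mathbf b)$ be the sign of a saddle. This is a function on the directed edges of the product of $p$ copies of the graph of matchings and saddle moves. It remains to find signs $\tau(\mathbf a)$ with $s(\mathbf a\to\mathbf b)=\tau(\mathbf a)\tau(\mathbf b)$, for then $\tau\Phi$ is an isomorphism of modules.

First fix all entries of $\mathbf a$ but one. On the projection sphere, the diagram outside the remaining disk is the reflection of a matching $o$, together with some circles. The element $1_{oa}$ sends $1$ to $1$. Being a product of saddles, it acts in the second structure with some sign $\tau(a)$. For a saddle $\sigma:a\to b$ we have $\sigma\,1_{oa}=f\,1_{ob}$ in $H$, where $f$ is $1$ or a sum of two dots, and this element does not kill $1$. Therefore $s(a\to b)\tau(a)=\tau(b)$. In particular, the product of the signs around any closed path that changes only one entry is $1$.

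Saddles in different balls commute, and their composite is nonzero by Lemma 3.2. So the product of the signs around each square formed by two such saddles is also $1$. These two kinds of closed paths generate all cycles in a product of graphs, so the required signs $\tau(\mathbf a)$ exist. ∎

### 3.1. Symmetric tangles

Choose an ambient isotopy that preserves the projection plane and ends by permuting the standard balls cyclically by translations. It takes $\mathcal D$ to a diagram whose complex is $g^*[\mathcal D]$. Call an exterior tangle *symmetric* if it is equivalent to its image.

**Proposition 3.5.** *Let $\mathcal D$ be a diagram of a symmetric planar exterior tangle. There is an object $G\in D^b(R\rtimes\Gamma)$ whose restriction to $R$ is a twist of $[\mathcal D]$. Up to isomorphism and shift, $G$ depends only on the equivalence class of the tangle.*

*Proof.* Let $\mathcal O$ be the set of twists of $[\mathcal D]$, taken up to isomorphism and shift. By Proposition 3.3 it depends only on the equivalence class, and so $\Gamma$ acts on it.

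The group $\mathbb F_2^p$ acts transitively on $\mathcal O$, compatibly with $\Gamma$. The common stabilizer $N$ is $\Gamma$-invariant, and it contains $(1,\dots,1)$ by Lemma 2.2. Thus $\mathcal O$ is an affine space over $\mathbb F_2^p/N$ with an affine action of $\Gamma$.

Since $p$ is odd, averaging over $\Gamma$ gives a fixed point. For the same reason $(\mathbb F_2^p/N)^\Gamma$ is the image of $(\mathbb F_2^p)^\Gamma=\{0,(1,\dots,1)\}$, which is zero. So the fixed point is unique.

Let $X$ be a twist representing it. Then $g^*X$ is isomorphic to a shift of $X$. The shift is trivial, because $X$ and $g^*X$ have the same nonzero finitely generated homology groups. As $X$ is rigid, Lemma 2.3 provides a unique lift $G$. Conversely, the restriction of any $G$ as in the statement represents a fixed point of $\mathcal O$, which proves uniqueness. ∎

We always represent $G$ by a bounded complex of finitely generated modules. For a complex $P$ of flat tangles, write $G\langle P\rangle=G(P,\dots,P)$. This is a complex of $\mathbb Z[\Gamma]$-modules: the group acts on $G$ and permutes the copies of $P$, with Koszul signs.

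## 4. Khovanov homology in $L(p,q)$

### 4.1. Presenting balls

**Definition 4.1.** A ball $B\subset M$ *presents* a link $L$ if $\partial B$ is transverse to $L$ and the part of $\widetilde L$ outside the $p$ lifts of $B$ is planar.

Let $B$ present an oriented link $L$. Parametrize $B$ by the unit ball, preserving orientation, so that $L$ meets $\partial B$ in the marked points. Let $T$ be a diagram of $L\cap B$. By the disk theorem, a diffeomorphism of $S^3$ takes the parametrized lifts $B_0,gB_0,\dots,g^{p-1}B_0$ to the standard balls. The resulting exterior tangle is well defined up to equivalence, and it is symmetric because $g$ preserves $\widetilde L$.

Let $\mathcal D$ be a diagram of this tangle, and let $G$ be given by Proposition 3.5. By Lemma 2.2, if we forget the action then $G\langle[T]\rangle$ is quasi-isomorphic to $[D]$, where $D=\mathcal D(T,\dots,T)$ is a diagram of $\widetilde L$. Define $C(L,B)$ to be the unique shift of $G\langle[T]\rangle$ whose bigraded homology is $Kh(\widetilde L)$.

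Up to isomorphism in $D^b(\mathbb Z[\Gamma])$, this does not depend on $\mathcal D$ or $G$. It does not depend on $T$ either. A homotopy equivalence $P\to P'$ induces an equivariant quasi-isomorphism $G\langle P\rangle\to G\langle P'\rangle$, and a shift of $P$ only shifts $G\langle P\rangle$, since a $p$-cycle is an even permutation.

**Lemma 4.2.** *If parametrized balls $B'\subset\operatorname{int}B$ both present $L$, then $C(L,B)\cong C(L,B')$.*

*Proof.* After an isotopy of $L$ and $B'$ supported inside $B$, we may assume that $B'$ is a concentric ball. Let $E$ be an annular diagram of the part of $L$ between the two spheres, and let $T'$ be a diagram of $L\cap B'$. We may take $T=E(T')$ and $\mathcal D'=\mathcal D\circ(E,\dots,E)$.

The complex $G'=G\circ(E,\dots,E)$ inherits an action of $\Gamma$, and by Lemma 2.2 its restriction is a twist of $[\mathcal D']$. So it is the object that Proposition 3.5 assigns to $B'$. Finally, $G'\langle[T']\rangle=G\langle[T]\rangle$. ∎

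Taking $B'$ to be $B$ with a thin collar removed, we see that $C(L,B)$ is independent of the parametrization of $B$. It is therefore unchanged by ambient isotopies of the pair $(L,B)$.

### 4.2. Every link has a well-defined complex

Let $W\subset M$ be a tubular neighborhood of the image of the circle $z_2=0$. Two meridian disks cut $W$ into a ball $B$ and a one-handle $D^2\times I$. Call a link *standard* if it lies in $W$ and meets the handle in (finite set)$\,\times I$. Every link is isotopic to a standard one.

**Lemma 4.3.** *The ball $B$ presents every standard link. The exterior tangle remains planar if a small boundary-parallel arc is added at each lift of $B$.*

*Proof.* The preimage $\widetilde W$ is an unknotted solid torus made of $p$ balls and $p$ handles. A great sphere $S$ containing its core meets each ball in a disk. The strands cross each handle as a braid. An isotopy preserving each meridian disk of $\widetilde W$ combs all these braids onto $S$, since any twisting can be absorbed inside the balls. A small boundary-parallel arc can then be slid along the boundary of its ball onto $S$. ∎

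**Proposition 4.4.** *If standard oriented links $L,L'$ are isotopic in $M$, then $C(L,B)\cong C(L',B)$.*

*Proof.* The manifold $M$ is obtained from $W$ by adding a two-handle and a three-handle. By general position with respect to the cocores of the handles, $L$ and $L'$ are related by the following moves and their inverses:

1. an ambient isotopy of the pair (link, ball);
2. pushing a short arc of the link, lying in $B$ next to $\partial B$, through the one-handle, which creates two new strands in it;
3. sliding such an arc over the two-handle, which creates $p$ new strands in the one-handle.

Move 1 has been dealt with. In moves 2 and 3, remove a collar from $B$ to get a ball $B'$. Choose the collar so that $L$ meets it in vertical arcs and in the short arc that is to be moved, which is parallel into $\partial B'$. The move can then be carried out by an isotopy supported outside $B'$. By Lemma 4.3 the ball $B'$ presents $L$, and hence also $L'$. By Lemma 4.2,
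$$C(L,B)\cong C(L,B')\cong C(L',B')\cong C(L',B).\qquad∎$$

We write $C(L)$ for this invariant of $L$. It is an equivariant Khovanov complex for the freely periodic link $\widetilde L$.

### 4.3. The homology theory

From now on $p$ is prime. Let $C^j(L)$ be the part of $C(L)$ in quantum degree $j$, and define
$$Kh^{i,j}_{p,q}(L)=\widehat H^i(\Gamma;C^j(L)).$$

**Lemma 4.5.** *Let $G$ be any bounded complex of finitely generated $R\rtimes\Gamma$-modules. A degreewise split exact sequence $0\to P'\to P\to P''\to0$ of bounded complexes of flat tangles induces a natural long exact sequence*
$$\cdots\to\widehat H^i(\Gamma;G\langle P'\rangle)\to\widehat H^i(\Gamma;G\langle P\rangle)\to\widehat H^i(\Gamma;G\langle P''\rangle)\to\widehat H^{i+1}(\Gamma;G\langle P'\rangle)\to\cdots$$

*Proof.* Filter $G(P,\dots,P)$ by the number of arguments lying in $P'$. The $k$-th graded piece is a direct sum of complexes indexed by the $k$-element subsets of $\mathbb Z/p$. For $0<k<p$ the group $\Gamma$ permutes these subsets freely, so the piece is induced and has no Tate cohomology. The two remaining pieces are the subcomplex $G\langle P'\rangle$ and the quotient $G\langle P''\rangle$. ∎

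*Proof of Theorem 1.1.* Invariance follows from Proposition 4.4, and finite dimensionality from Section 2.2.

(i) Move the crossing into $B$ and make the rest of the link standard. The three links then have the same exterior tangle, and so the same $G$. Apply Lemma 4.5 to (2.1).

(ii) For the empty link, $n=0$ and $C(\emptyset)=\mathbb Z$. In general, place $K$ in $B$ with a diagram disjoint from $T$. Then $C(L\sqcup K)=C(L)\otimes Y^{\otimes p}$, where $Y$ is the Khovanov complex of $K$.

The complex $Y$ is a direct sum of shifts of $\mathbb Z$ and of complexes $Y_m=(\mathbb Z\xrightarrow{m}\mathbb Z)$. By Lemma 4.5, with $n=0$ and $G=C(L)$, we may treat these summands separately. A copy of $\mathbb Z$ in bidegree $(i,j)$ contributes $Kh_{p,q}(L)$ shifted by $(pi,pj)$, and $pi\equiv i\pmod 2$.

For $Y_m$, Lemma 4.5 gives a long exact sequence with a connecting map $\partial_m$ between two copies of $Kh_{p,q}(L)$. As $Y_1$ is contractible, $\partial_1$ is an isomorphism. Naturality for the chain map $(1,m):Y_1\to Y_m$ gives $\partial_m=m^p\partial_1$. So both copies survive if $p\mid m$, and neither does otherwise. This agrees with $H^*(Y_m;\mathbb F_p)$.

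(iii) Choose $G$ to restrict to an unshifted twist of $[\mathcal D]$. Let $e(T)$ be the graded Euler characteristic of $\widehat H^*(\Gamma;G\langle[T]\rangle)$, evaluated at $-u^{-2}$. Let the diagram $D=\mathcal D(T,\dots,T)$ have $c(D)$ crossings and writhe $\operatorname{wr}(D)$. Inserting the shift $(-n_-,n_+-2n_-)$ gives
$$\chi(L)=(-u^3)^{w(\widetilde L)-\operatorname{wr}(D)}\,u^{c(D)}\,e(T).$$
The exponent $w(\widetilde L)-\operatorname{wr}(D)$ counts the twists by which the framing differs from the blackboard framing. It does not depend on the orientation, and it is the same for the three links of a Kauffman triple.

By (2.1) and Lemma 4.5,
$$e(T)=e(T_0)+(-1)^p(-u^{-2})^pe(T_1)=e(T_0)+u^{-2p}e(T_1).$$
Smoothing a crossing of $T$ lowers $c(D)$ by $p$, so $\chi(L)=u^p\chi(L_0)+u^{-p}\chi(L_1)$. By (ii), a trivial circle multiplies $\chi$ by $-u^{2p}-u^{-2p}$. Thus $\chi$ is defined on $\mathcal S(M)$.

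By [HP], the module $\mathcal S(L(p,q))$ is free over $\mathbb Z[A^{\pm1}]$ of rank $\lfloor p/2\rfloor+1=(p+1)/2$. Injectivity therefore follows from the next lemma, proved below.

**Lemma 4.6.** *The image of $\chi$ contains $(p+1)/2$ elements that are linearly independent over $\mathbb Z[u^{\pm p}]$.*

(iv) Represent $C^j(L)$ by a bounded complex of modules that are free over $\mathbb Z$. Since $p$ kills Tate cohomology, the Bockstein sequence gives
$$\dim\widehat H^0(\Gamma;C^j(L)\otimes\mathbb F_p)=\dim Kh^{0,j}_{p,q}(L)+\dim Kh^{1,j}_{p,q}(L).$$
The hypercohomology spectral sequence bounds the left side by $\sum_i\dim\widehat H^{-i}(\Gamma;Kh^{i,j}(\widetilde L;\mathbb F_p))$. Each Tate cohomology group of a module over a cyclic group is a subquotient of that module, and the inequality follows. ∎

*Proof of Lemma 4.6.* By (2.2), $\chi(L)$ is congruent mod $p$ to the Kauffman bracket of $\widetilde L$ in the variable $u$. It is enough to find elements whose reductions are independent over $F=\mathbb F_p(u^p)$. The computation is close in spirit to Gilmer's proof [Gi] that quantum invariants determine the skein class when $p$ is prime.

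Frame the core $\kappa$ of $W$ by the image of the invariant curve $z_2=r(z_1/|z_1|)^q$, with $r>0$ small. Then $k$ parallel copies of $\kappa$ lift to $k$ parallel copies of the $q$-framed unknot. Let $S_k$ be the Chebyshev polynomials, with $S_0=1$, $S_1=\kappa$ and $S_{k+1}=\kappa S_k-S_{k-1}$. The usual evaluation of a colored framed unknot [Li, Chapters 13–14] gives
$$\chi(S_{m-1})\equiv\pm\frac{u^{-q}}{u^2-u^{-2}}\,v_m\pmod p,\qquad v_m=u^{qm^2+2m}-u^{qm^2-2m}.$$
Let $U\subset\mathbb F_p(u)$ be the $F$-span of $v_1,\dots,v_{(p+1)/2}$. We show that $\dim U=(p+1)/2$.

Let $qq'\equiv1\pmod p$. For $c\in\mathbb Z/p$, let $\ell_c$ be the line $F\,u^{qc^2-q'}$. Then $\ell_c=\ell_{c'}$ exactly when $c=\pm c'$, so we obtain $(p+1)/2$ independent lines. Since
$$qm^2\pm2m\equiv q(m\pm q')^2-q'\pmod p,$$
the two terms of $v_m$ lie in $\ell_{m+q'}$ and $\ell_{m-q'}$. These lines are distinct when $m\not\equiv0$, and equal when $m\equiv0$. Using $v_1,\dots,v_{(p-1)/2}$ and the symmetry $m\mapsto-m$, we find that for every $m\in\mathbb Z/p$,
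$$\ell_{m+q'}\subset U\iff\ell_{m-q'}\subset U.\tag{4.1}$$

For $m=(p-1)/2$, both $v_m$ and $v_{p-m}$ belong to $U$ and lie in the plane $\ell_{m+q'}\oplus\ell_{m-q'}$. The ratio of the first component to the second is $-u^{4m}$ for $v_m$ and $-u^{4m-4p}$ for $v_{p-m}$. These ratios differ, so $U$ contains the plane. Since $2q'$ generates $\mathbb Z/p$, it follows from (4.1) that $U$ contains every $\ell_c$. ∎

**Remark 4.7.** Put $J(L)=\sum(-1)^it^j\dim Kh^{i,j}_{p,q}(L)$. Now let $L_+,L_-,L_0$ be an oriented skein triple, so that $w(\widetilde L_\pm)=w(\widetilde L_0)\pm p$. Part (iii) gives
$$t^{-2p}J(L_+)-t^{2p}J(L_-)=(t^{-p}-t^p)J(L_0).$$
This is the skein relation of [C] at $a=t^2$ and $z=t^{-p}-t^p$. Cornwell's induction on grid diagrams therefore computes $J$ from its values on his trivial links.

## 5. Examples and Computations

We compute the homology of a family of homotopically nontrivial knots, and then of a knot covered by the trefoil. Finally we read off a relation in a skein module.

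**Example 1.** Let $L=\kappa\#K$ be the core of $W$ with a local knot $K$ tied in it. Here $n=1$ and $H=\mathbb Z[x]/(x^2)$, and the exterior tangle is a necklace of $p$ arcs. Thus $G=V$, with every dot acting by $x$ and $\Gamma$ acting trivially. This module is an extension of two copies of $\mathbb Z$, in degrees $\pm1$, on which the dots vanish.

Hence $C(L)$ is an extension of two copies of $Y^{\otimes p}$, shifted by $\pm1$ in quantum degree, where $Y$ is the reduced Khovanov complex of $K$. Their Tate cohomology is computed as in the proof of (ii). It lies in quantum degrees congruent to $1$ and to $-1$ mod $p$ respectively, so the connecting map vanishes. Therefore
$$Kh_{p,q}^{i,\,pj\pm1}(\kappa\#K)\cong\bigoplus_{k\equiv i\ (2)}Kh_{\mathrm{red}}^{k,j}(K;\mathbb F_p),$$
and all other groups are zero.

With suitable choices of mirror image, the knots $5_1$ and $10_{132}$ have the same Jones polynomial [BN1]. The reduced homology of the first has dimension five over every field, and that of the second is larger. So, suitably framed, $\kappa\#5_1$ and $\kappa\#10_{132}$ are equal in the skein module but have different homology. Together with (iii), this shows that in every lens space of odd prime order the homology is strictly stronger than the skein class.

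**Example 2.** Let $p\ge5$ and $2q\equiv3\pmod p$. The right-handed trefoil $s\mapsto(e^{2is},e^{3is})/\sqrt2$ is invariant under $\Gamma$, so it covers a knot $L\subset L(p,q)$. Its Khovanov homology is $\mathbb Z$ in bidegrees $(0,1),(0,3),(2,5),(3,9)$ and $\mathbb Z/2$ in bidegree $(3,7)$. Each quantum degree contains just one of these groups, and $\Gamma$ must act trivially on it. Thus $Kh_{p,q}(L)$ is $\mathbb F_p$ in bidegrees $(0,1),(0,3),(0,5),(1,9)$, and zero elsewhere.

**Example 3.** In $L(3,1)$, the core $\kappa$ lifts to an unknot with $w=1$, and its double $\kappa^2$ lifts to a positive Hopf link with $w=4$. The homology of the Hopf link is $\mathbb Z$ in bidegrees $(0,0),(0,2),(2,4),(2,6)$. As in Example 2, we find
$$\chi(\kappa)=u^5+u,\qquad\chi(\kappa^2)=u^{12}+u^8+u^4+1.$$
Since $\chi$ is injective and $A=u^3$, the relation $\kappa^2=A\kappa+(A^4+1)\,\emptyset$ holds in $\mathcal S(L(3,1))$.
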